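# The Dirichlet Riesz transform on arbitrary open sets: a characterization for every $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}A\nabla$ be a real symmetric elliptic operator with Dirichlet conditions on an arbitrary open set $\Omega\subset\mathbb R^n$, $n\ge2$, and let $2<p<\infty$. We prove that $\nabla L^{-1/2}$ is bounded on $L^p$ if and only if two conditions hold: solutions satisfy the $L^p$ reverse Hölder inequality, and the $(n-p)$-dimensional Hausdorff content of $\Omega^c$ is locally dominated by its $p$-capacity. The reverse Hölder inequality alone is equivalent to boundedness from $L^{p,1}$ to $L^p$. It characterizes $L^p$ boundedness on all open sets exactly when $p>n$.

## 1. Introduction

Let $n\ge 2$, let $\Omega\subset\mathbb R^n$ be any nonempty open set, and let $A$ be a bounded, measurable, real symmetric, uniformly elliptic matrix on $\mathbb R^n$. Put $\mathfrak a(u,v)=\int A\nabla u\cdot\nabla v$, and let $L$ be the operator of this form on $H^1_0(\Omega)$. Then $L$ is injective and $\mathcal R=\nabla L^{-1/2}$ is bounded on $L^2(\Omega)$. We write $(R_p)$ for the boundedness of $\mathcal R$ on $L^p(\Omega)$.

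Functions are real, and functions on $\Omega$ are extended by zero. Cubes are half-open and axis-parallel; in a Sobolev space a cube stands for its interior. A cube $Q$ has side $\ell_Q$ and concentric dilates $aQ$. Set
$$\langle g\rangle_{s,Q}=\Big(\frac1{|Q|}\int_Q|g|^s\Big)^{1/s},\qquad \langle g\rangle_Q=\langle g\rangle_{1,Q}.$$
The words *polar* and *quasi-everywhere* (q.e.) always refer to $H^1$-capacity, and Sobolev functions are precisely represented.

Let $\mathcal H(Q)$ be the space of $w\in H^1(Q)$ that vanish q.e. on $Q^\circ\setminus\Omega$ and satisfy $\mathfrak a(w,\phi)=0$ for all $\phi\in H^1_0(Q\cap\Omega)$. The reverse Hölder condition is
$$\langle\nabla w\rangle_{p,Q}\le C\ell_Q^{-1}\langle w\rangle_{3Q}\quad\text{for all cubes }Q\text{ and all }w\in\mathcal H(3Q).\tag{$RH_p$}$$
On exterior Lipschitz domains, a covering argument shows that this is the condition used in [JL].

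### Previous results

- Shen [Sh] characterized $(R_p)$, $p>2$, by the reverse Hölder inequality on $\mathbb R^n$ and on bounded Lipschitz domains.
- Jiang and Lin [JL, Theorem 1.1] proved $(R_p)\Leftrightarrow(RH_p)$ on exterior Lipschitz domains for $n\ge3$ and $2<p<n$.
- For the Laplacian outside a ball, $(R_p)$ fails when $p>2$ and $p\ge n$ [HS]; see also [KVZ].
- Still on exterior Lipschitz domains, Jiang and Yang [JY] obtained estimates modulo harmonic functions for $p\ge n$ under further hypotheses. He [H2] deduced $(R_p)$, $p<n$, from bounds on $\mathbb R^n$ and on a bounded core.
- On manifolds, reverse Hölder characterizations are known under Poincaré inequalities, assumed globally [CJKS] or outside a compact set [J]. An endpoint Lorentz estimate is known on manifolds with product ends [H1].

To my knowledge, no characterization of $(R_p)$ on general open sets was known.

### New results

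For $s\ge2$ define the normalized capacity of the complement,
$$\gamma_s(Q)=\ell_Q^{s-n}\inf\Big\{\int|\nabla\varphi|^s:\ \varphi\in W^{1,s}_0(3Q),\ \varphi\ge1\text{ q.e. on }Q\setminus\Omega\Big\}.$$
Such $\varphi$ are called *admissible*. Define also the normalized content
$$\theta_p(Q)=\ell_Q^{p-n}\inf\Big\{\sum_i\ell_{R_i}^{n-p}:\ \text{the cubes }R_i\subset Q\text{ cover }Q\setminus\Omega\text{ up to a polar set}\Big\}\le1 .$$
Both quantities ignore polar sets, as $L$ does. One always has $\gamma_p(Q)\le C\theta_p(Q)$. Our geometric condition is the converse:
$$\theta_p(Q)\le C\gamma_p(3Q)\quad\text{for all cubes }Q.\tag{$HC_p$}$$
It does not involve $A$.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be any open set, $n\ge2$, and let $2<p<\infty$. The following are equivalent.*

*(a) $(R_p)$ holds.*

*(b) $(RH_p)$ and $(HC_p)$ hold.*

*(c) For all cubes $Q$ and all $w\in\mathcal H(3Q)$,*
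$$\langle\nabla w\rangle_{p,Q}\le C\langle\nabla w\rangle_{2,3Q}+C\gamma_p(3Q)^{1/p}\,\ell_Q^{-1}\langle w\rangle_{3Q}.$$

*If $n\ge3$, they are also equivalent to:*

*(d) $\mathcal R\mathcal R^*=-\nabla L^{-1}\operatorname{div}$ is bounded on $L^p$.*

**Theorem B.** *In the same generality, $(RH_p)$ holds if and only if $\mathcal R$ is bounded from the Lorentz space $L^{p,1}$ to $L^p$. In particular, $(RH_p)$ implies $(R_q)$ for all $1<q<p$.*

**Corollary C.**

*(i) If $p>n$, then $(R_p)\Leftrightarrow(RH_p)$ on every open set. In the plane this covers all $p>2$.*

*(ii) If $p=n\ge3$, then $(R_n)$ forces $\gamma_n(3Q)\ge c>0$ whenever $Q\setminus\Omega$ is nonpolar. Hence $(R_n)$ fails, for every $A$, outside every nonpolar compact set.*

*(iii) Let $2<p<n$. Suppose $\gamma_p(Q)\ge c>0$ for all cubes centred in $\Omega^c$ with $\ell_Q\le\operatorname{diam}\Omega^c$. Then $(R_p)\Leftrightarrow(RH_p)$.*

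Part (iii) contains [JL, Theorem 1.1]. The geometric condition cannot be dropped for any $p\le n$.

**Theorem D.** *For every $2<p\le n$ there is a domain with compact complement, whose boundary is smooth except at one point at most, on which the Laplacian satisfies $(RH_p)$ but not $(R_p)$.*

For $p=n$ the example is the exterior of a ball, where the failure of $(R_n)$ is due to [HS].

**Sources of ideas.** Lemma 9 is a variant of the real-variable argument of [Sh] that loses nothing in the exponent. Section 4 uses a sparse decomposition in the style of Lerner [Le]; the space $L^{p,1}$ was suggested by the trace theorem of [KK]. The coefficients $\beta_Q$ in Section 6 imitate those of Dorronsoro [D]. Hardy inequalities were used for exterior Riesz transforms in [KVZ].

Capacitary Hardy inequalities on arbitrary open sets have recently been obtained in [Ha, CF]. Proposition 8 is an inequality of that kind. I claim no priority for it, and prove the form needed here.

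## 2. Preliminaries

Fix $2<p<\infty$. Implicit constants depend only on $n$, the exponents, ellipticity, fixed dilation factors and the constants in the hypotheses. The dyadic parent of $Q$ is $\hat Q$. If $P\subset Q$ and $a\ge1$, then $aP\subset aQ$. Put
$$M_sg(x)=\sup_{Q\ni x}\langle g\rangle_{s,Q},\qquad Ig(x)=\int|g(y)|\,|x-y|^{1-n}dy .$$
The operators $M_1,M_2$ are bounded on $L^p$ and on $L^{p,1}$. We use four standard facts.

**(F1)** Quasi every point is a Lebesgue point of a given $H^1_{\rm loc}$ function. For open $U$, the space $H^1_0(U)$ consists of the $v\in H^1(\mathbb R^n)$ that vanish q.e. off $U$ [AH, Chapters 6 and 9].

**(F2)** If $0<a<b$ and $w\in\mathcal H(bQ)$, then
$$\|w\|_{L^\infty(aQ)}+\ell_Q\langle\nabla w\rangle_{2,aQ}\lesssim\langle w\rangle_{bQ}.$$
Indeed, testing with $\phi\min(w_\pm/\varepsilon,1)$ shows that $w_\pm$ are subsolutions in all of $bQ$. So the estimates of Moser and Caccioppoli apply.

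**(F3)** The semigroup $e^{-tL}$ is contractive on every $L^s$, and its kernel satisfies $|k_t|+t|\partial_tk_t|\lesssim t^{-n/2}e^{-c|x-y|^2/t}$ [O, Chapters 4 and 6].

**(F4)** $\mathcal R$ is bounded on $L^s$ for $1<s\le2$ ([Si]; [O, Chapter 7]). Thus $\mathcal R^*$ is bounded on $L^s$ for $2\le s<\infty$.

**Lemma 1.** *Let $s\in\{2,p\}$.*

*(i) $\gamma_s(Q)\lesssim1$ and $\gamma_2(Q)^{1/2}\lesssim\gamma_p(Q)^{1/p}$. If $P\subset Q$ have comparable sides, then $\gamma_s(P)\lesssim\gamma_s(Q)$. If $Q$ is partitioned into finitely many cubes $P$, then $\ell_Q^{n-s}\gamma_s(Q)\le\sum_P\ell_P^{n-s}\gamma_s(P)$.*

*(ii) (Maz'ya's inequality.) If $a\ge3$ and $z\in W^{1,s}(aQ)$ vanishes q.e. on $Q\setminus\Omega$, then*
$$\gamma_s(Q)^{1/s}\langle z\rangle_{aQ}\lesssim\ell_Q\langle\nabla z\rangle_{s,aQ}.\tag{1}$$

*Proof.* The four claims in (i) follow, in order, by testing with a cutoff, by Hölder's inequality, by multiplying an admissible function by a cutoff and using Friedrichs' inequality, and by taking maxima of admissible functions.

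For (ii), let $\chi\in C_c^\infty(3Q)$ be a standard cutoff equal to $1$ on $Q$. Test with $\chi(1-|z|/\langle z\rangle_{aQ})$ and use Poincaré's inequality. ∎

Let $e_Q$ minimize $\mathfrak a(\varphi,\varphi)$ among the functions admissible for $\gamma_2(Q)$, and put $h_Q=1-e_Q$. By truncation, $0\le h_Q\le1$, and $h_Q=0$ q.e. on $Q\setminus\Omega$. Minimality gives
$$\mathfrak a(e_Q,\psi)\ge0\quad\text{if }\psi\in H^1_0(3Q)\text{ and }\psi\ge0\text{ q.e. on }Q\setminus\Omega.\tag{2}$$
In particular $h_Q\in\mathcal H(Q)$.

**Lemma 2.** *We have*
$$\ell_Q^2\langle\nabla h_Q\rangle_{2,3Q}^2+\langle1-h_Q\rangle_{3Q}\lesssim\gamma_2(Q).\tag{3}$$
*If $P$ is a dyadic subcube of $Q$, then, summing over the dyadic chain,*
$$1-\langle h_{27Q}\rangle_{3P}\lesssim\gamma_2(27Q)+\sum_{P\subseteq R\subseteq Q}\gamma_2(9R).\tag{4}$$

*Proof.* The gradient bound follows from ellipticity. Let $\tau\in H^1_0(3Q)$ solve $-\operatorname{div}A\nabla\tau=1$ in $3Q$. By the weak maximum principle, $\tau\le C\ell_Q^2$. Taking $\psi=C\ell_Q^2e_Q-\tau$ in (2) gives
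$$\int e_Q=\mathfrak a(e_Q,\tau)\le C\ell_Q^2\,\mathfrak a(e_Q,e_Q).$$
This proves (3). Next,
$$1-h_{27Q}=(1-h_{9P})+\sum_{P\subseteq R\subsetneq Q}(h_{9R}-h_{9\hat R})+(h_{9Q}-h_{27Q}).$$
Since $h_{9R}-h_{9\hat R}\in\mathcal H(9R)$, (F2) and (3) bound it on $3R\supset 3P$ by $C(\gamma_2(9R)+\gamma_2(9\hat R))$. The last term is treated in the same way, and the first by (3). ∎

For a cube $D$, let $\pi_D$ be the $\mathfrak a$-orthogonal projection of $H^1_0(\Omega)$ onto $H^1_0(D\cap\Omega)$. Then $u-\pi_Du\in\mathcal H(D)$, we have $\pi_{D'}\pi_D=\pi_{D'}$ for $D'\subset D$, and
$$\ell_D^{-1}\|\pi_Du\|_2\lesssim\|\nabla\pi_Du\|_2\lesssim\|\nabla u\|_{L^2(D)}.\tag{5}$$

**Lemma 3.** *If $u\in H^1_0(\Omega)$ and $f=L^{1/2}u$, then $\langle\nabla\pi_{3Q}u\rangle_{2,3Q}\lesssim\inf_QM_2f$.*

*Proof.* Put $v=\pi_{3Q}u$ and $\alpha=\langle\nabla v\rangle_{2,3Q}$. Then
$$\alpha^2|Q|\lesssim\mathfrak a(v,v)=\mathfrak a(u,v)=\int fL^{1/2}v .$$
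By Cauchy–Schwarz, the integral over $6Q$ is $\lesssim\alpha|Q|\langle f\rangle_{2,6Q}$.

Let $x_Q$ be the centre of $Q$. For $x\notin6Q$, the formula $L^{1/2}v=c\int_0^\infty(v-e^{-tL}v)t^{-3/2}dt$ and (F3) give
$$|L^{1/2}v(x)|\lesssim\|v\|_1|x-x_Q|^{-n-1}\lesssim\alpha|Q|\,\ell_Q|x-x_Q|^{-n-1}.$$
So the rest of the integral is $\lesssim\alpha|Q|\inf_QM_1f$. ∎

**Reduction.** To bound $\mathcal R$ from $L^p$ or $L^{p,1}$ to $L^p$, it suffices to bound $\|\nabla u\|_p$ by the corresponding norm of $f$ when
$$u\in H^1_0(\Omega),\qquad f=L^{1/2}u\in L^2\cap L^\infty.\tag{6}$$
Indeed, let $f_0\in L^2\cap L^\infty$. The functions $(1-e^{-TL})f_0$ are of the form (6) and tend to $f_0$ in $L^2$ as $T\to\infty$. Their $L^p$ and $L^{p,1}$ norms are controlled by those of $f_0$. Fatou's lemma and density finish the argument.

## 3. Necessity

By (F4), (a) implies (d). We show that (a), or (d) when $n\ge3$, implies (c), and that (c) implies (b).

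**Lemma 4.** *Let $2<s<\infty$, $2\le r\le s$ and $1/r-1/s<1/n$. Let $G\in L^s$ and $k\in L^r$ be supported in a cube of side $3$. Suppose $Z\in H^1_0(\Omega)$ satisfies*
$$\mathfrak a(Z,\phi)=\int G\cdot\nabla\phi+\int k\phi\qquad(\phi\in H^1_0(\Omega)).$$
*Then $\|L^{1/2}Z\|_s\lesssim\|G\|_s+\|k\|_r$. The same bound holds for $\|\nabla Z\|_s$ if $(R_s)$ holds, or if $n\ge3$ and $\mathcal R\mathcal R^*$ is bounded on $L^s$.*

*Proof.* We have $\|Ik\|_s\lesssim\|k\|_r$: use Young's inequality near the cube and $(n-1)s>n$ far from it.

The function $y=L^{1/2}Z-\mathcal R^*G\in L^2(\Omega)$ satisfies $\int yL^{1/2}\phi=\int k\phi$ for all $\phi\in H^1_0(\Omega)$. Hence $L^{1/2}y=k|_\Omega$, and $y$ is the $L^2$ limit of $\pi^{-1/2}\int_0^Te^{-tL}k\,t^{-1/2}dt$. By (F3), $|y|\lesssim Ik$. With (F4) this proves the first claim, and also the second under $(R_s)$.

If $n\ge3$, let $K$ be the gradient of the Newtonian potential of $k$. Then $K\in L^2$, $|K|\lesssim Ik$ and $\int k\phi=\int K\cdot\nabla\phi$. So $\nabla Z=\mathcal R\mathcal R^*(G+K)$, which gives the remaining case. ∎

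**Proposition 5.** *Condition (a) implies (c). If $n\ge3$, so does (d).*

*Proof.* By interpolation, the hypothesis holds for all exponents in $[2,p]$. By scaling assume $\ell_Q=1$.

Let $w\in\mathcal H(3Q)$ have mean $c$ on $3Q$. Let $\varphi$ be admissible for $\gamma_p(3Q)$, truncated so that $0\le\varphi\le1$. Put
$$z=w-c(1-\varphi),\qquad E=cA\nabla\varphi,\qquad X=\|\nabla w\|_{L^2(3Q)}+|c|\,\|\nabla\varphi\|_p .$$
Then $z$ vanishes q.e. on $(3Q)^\circ\setminus\Omega$, and $\|z\|_{H^1(3Q)}\lesssim X$. Also $\mathfrak a(z,\phi)=\int E\cdot\nabla\phi$ for $\phi\in H^1_0(3Q\cap\Omega)$.

For $0\le j\le n$ let $D_j=(3-2j/n)Q$ and $\frac1{s_j}=\frac12-\frac jn(\frac12-\frac1p)$. Suppose $j<n$ and $\|z\|_{W^{1,s_j}(D_j)}\lesssim X$. By Sobolev's inequality, $\|z\|_{L^{s_{j+1}}(D_j)}\lesssim X$. Take $\chi\in C_c^\infty(D_j)$ equal to $1$ on $D_{j+1}$. Then $Z=\chi z$ satisfies the equation of Lemma 4 with
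$$G=zA\nabla\chi+\chi E,\qquad k=(E-A\nabla z)\cdot\nabla\chi.\tag{7}$$
That lemma, with $r=s_j$ and $s=s_{j+1}$, gives $\|z\|_{W^{1,s_{j+1}}(D_{j+1})}\lesssim X$.

After $n$ steps we get $\|\nabla w\|_{L^p(Q)}\lesssim X$. Take the infimum over $\varphi$. ∎

The next proof contains the main geometric point: for $p>2$, the $p$-energy of the equilibrium potential controls the Hausdorff content of the complement.

**Proposition 6.** *Condition (c) implies (b).*

*Proof.* Apply (c) to the dyadic children $P$ of $Q$. Since $3P\subset2Q$, (F2) gives $(RH_p)$.

For $(HC_p)$ it suffices to prove
$$\theta_p(Q)\lesssim\gamma_p(27Q)\quad\text{for all cubes }Q.\tag{8}$$
Indeed, one can then split a cube $Q$ into $16^n$ equal cubes $P$, which satisfy $27P\subset3Q$, and use Lemma 1(i).

If $\gamma_2(27Q)\ge c_0$, then (8) follows from $\theta_p\le1$ and Lemma 1(i). So assume $\gamma_2(27Q)<c_0$, with $c_0$ small. Let $h=h_{27Q}$. Condition (c) on $9Q$, together with (3), gives
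$$\int_{9Q}|\nabla h|^p\lesssim\ell_Q^{n-p}\gamma_p(27Q).\tag{9}$$
Let $\mathcal T$ be the family of dyadic subcubes $R$ of $Q$ with $\langle h\rangle_{9R}\ge3^{-n}/2$.

*Step 1: an upper bound for a sum of capacities.* Let $R\in\mathcal T$. Quasi every $x\in9R\setminus\Omega$ is a Lebesgue point of $h$ with value $0$. Applying Poincaré's inequality on a chain of subcubes of $9R$ shrinking to $x$, we get
$$1\lesssim\langle h\rangle_{9R}\lesssim I(1_{9R}\nabla h)(x).$$
The set where $\ell_R|\nabla h|\le\varepsilon$ contributes at most $C\varepsilon$ to the right side. Fix $\varepsilon$ small and put
$$g_R=|\nabla h|\,1_{9R\cap\{\ell_R|\nabla h|>\varepsilon\}}.$$
Then, for some $c>0$, the open set $\{Ig_R>c\}$ contains quasi every point of $9R\setminus\Omega$.

Plancherel's theorem gives $\|\nabla Ig_R\|_2\lesssim\|g_R\|_2$, and Young's inequality gives $\|Ig_R\|_{L^2(27R)}\lesssim\ell_R\|g_R\|_2$. Multiplying $c^{-1}Ig_R$ by a cutoff, we obtain $\gamma_2(9R)\lesssim\ell_R^{2-n}\|g_R\|_2^2$. The cubes $9R$ of one generation have bounded overlap, and $p>2$. Hence
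$$\sum_{R\in\mathcal T}\gamma_2(9R)\ell_R^{n-p}\lesssim\int_{9Q}|\nabla h|^2\sum_{\substack{\ell=2^{-j}\ell_Q\\ \ell|\nabla h|>\varepsilon}}\ell^{2-p}\lesssim\int_{9Q}|\nabla h|^p.\tag{10}$$

*Step 2: a lower bound along chains.* For small $c_0$, (4) gives $\langle h\rangle_{3Q}\ge1/2$. For q.e. $x\in Q\setminus\Omega$, we have $\langle h\rangle_{3P}\to0$ as the dyadic subcubes $P\ni x$ shrink. Let $P\ni x$ be the largest one with $\langle h\rangle_{3P}<1/2$. Then $P\ne Q$.

Every $R$ with $P\subseteq R\subseteq Q$ belongs to $\mathcal T$; for $R=P$ use $3\hat P\subset9P$. By (4), for small $c_0$, the sum of $\gamma_2(9R)$ over these cubes is bounded below. Thus, with $t_R=C\gamma_2(9R)$,
$$\sum_{R\in\mathcal T}t_R1_R\ge1\quad\text{q.e. on }Q\setminus\Omega.$$

*Step 3: extracting a cover.* Let $s_R$ be the sum of $t_{R'}$ over the cubes $R'\in\mathcal T$ strictly containing $R$. For each $\tau\in(0,1)$, the cubes $R\in\mathcal T$ with $s_R<\tau\le s_R+t_R$ cover $Q\setminus\Omega$ up to a polar set. Averaging over $\tau$ gives
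$$\ell_Q^{n-p}\theta_p(Q)\le\sum_{R\in\mathcal T}t_R\ell_R^{n-p}.$$
Now (9) and (10) prove (8). ∎

## 4. Proof of Theorem B

**Lemma 7.** *Assume $(RH_p)$. Let $Q$ be dyadic, $v\in H^1_0(3Q\cap\Omega)$ and $\alpha=\langle\nabla v\rangle_{2,3Q}$. There are disjoint dyadic cubes $P_j\subset Q$ with $\sum|P_j|\le|Q|/2$ such that*
$$\Big\|1_Q\nabla v-\sum_j1_{P_j}\nabla\pi_{3P_j}v\Big\|_p\lesssim\alpha|Q|^{1/p}.$$

*Proof.* If $\alpha=0$, take no cubes. Otherwise normalize $\alpha=1$. Let $P_j$ be the maximal dyadic $P\subseteq Q$ with $\langle\nabla v\rangle_{2,81P}>K$. For $K=K(n)$ large, the weak type $(1,1)$ of $M_1$ gives $\sum|P_j|\le|Q|/2$. Also $|\nabla v|\le K$ a.e. on the rest of $Q$.

Put $w_j=v-\pi_{3P_j}v\in\mathcal H(3P_j)$. We must show that
$$\sum_j\int_{P_j}|\nabla w_j|^p\lesssim|Q|.\tag{11}$$

Let $m_R=\langle v\rangle_{81R}$. Then $m_Q\lesssim\ell_Q$. If $P_j\subseteq R\subseteq Q$, then $\langle\nabla v\rangle_{2,81R}\lesssim1$. For such $R\neq Q$, Poincaré's inequality and (1) give
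$$|m_R-m_{\hat R}|\lesssim\ell_R,\qquad\gamma_2(27R)\,m_R^2\lesssim\ell_R^2.\tag{12}$$
By (5), $\langle\nabla w_j\rangle_{2,3P_j}\lesssim1$ and $\langle w_j\rangle_{3P_j}\lesssim m_{P_j}+\ell_{P_j}$.

Let $\Lambda$ be a large constant. If $m_{P_j}\le\Lambda\ell_{P_j}$, then $(RH_p)$ gives $\int_{P_j}|\nabla w_j|^p\lesssim\Lambda^p|P_j|$. These indices satisfy (11).

For any other $j$, let $S$ be the largest dyadic cube with $P_j\subseteq S\subseteq Q$ and $m_S>\Lambda\ell_S$. By maximality, distinct cubes $S$ obtained in this way are disjoint. For large $\Lambda$ we have $S\ne Q$, so $m_{\hat S}\le2\Lambda\ell_S$. Summing the first estimate in (12) gives, for large $\Lambda$,
$$\tfrac12\Lambda\ell_S\le m_R\le3\Lambda\ell_S\qquad(P_j\subseteq R\subseteq S).$$
The second estimate then gives $\gamma_2(9R)\lesssim\gamma_2(27R)\lesssim\Lambda^{-2}(\ell_R/\ell_S)^2$. Put $h=h_{27S}$. By (4), we may fix $\Lambda$ so that $\langle h\rangle_{3P_j}\ge1/2$.

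Choose $c_j$ so that $w_j-c_jh$ has mean zero on $3P_j$. Then $|c_j|\lesssim\ell_S$. By $(RH_p)$ and Poincaré's inequality,
$$\langle\nabla(w_j-c_jh)\rangle_{p,P_j}\lesssim1+\ell_S\langle\nabla h\rangle_{2,3P_j}.$$
Summing over the $j$ associated with one $S$, we get
$$\sum_j\int_{P_j}|\nabla w_j|^p\lesssim\int_S\big(1+\ell_SM_2(1_{3S}\nabla h)\big)^p\lesssim|S|+\ell_S^p\int_{3S}|\nabla h|^p\lesssim|S|.$$
The last step uses $(RH_p)$ and $0\le h\le1$. Summing over $S$ proves (11). ∎

**$(RH_p)$ implies the Lorentz bound.** Let $u,f$ be as in (6). Put $v_Q=\pi_{3Q}u$ and $\alpha_Q=\langle\nabla v_Q\rangle_{2,3Q}$. Since $\pi_{3P}v_Q=v_P$ for $P\subset Q$, we can iterate Lemma 7 from a dyadic cube $Q_0$. This gives a family $\mathcal S$ of dyadic cubes and functions $F_Q$, supported in $Q$, with
$$1_{Q_0}\nabla v_{Q_0}=\sum_{Q\in\mathcal S}F_Q\quad\text{a.e.},\qquad\|F_Q\|_p\lesssim\alpha_Q|Q|^{1/p}.$$
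The strict $\mathcal S$-descendants of any $Q\in\mathcal S$ cover at most half of $Q$. In particular, the sum is finite a.e.

Let $\mathcal S_k=\{Q\in\mathcal S:2^k<\alpha_Q\le2^{k+1}\}$. Let $\mathcal S_{k,i}$ consist of its cubes having exactly $i$ strict ancestors in $\mathcal S_k$. These cubes are disjoint, and by Lemma 3 their total measure is at most $2^{-i}|\{M_2f>c2^k\}|$. Therefore
$$\|\nabla v_{Q_0}\|_{L^p(Q_0)}\lesssim\sum_{k\in\mathbb Z}\sum_{i\ge0}2^k2^{-i/p}|\{M_2f>c2^k\}|^{1/p}\lesssim\|M_2f\|_{p,1}\lesssim\|f\|_{p,1}.$$

Let $Q_0$ increase to an orthant. Then $3Q_0$ increases to $\mathbb R^n$, so $\nabla v_{Q_0}\to\nabla u$ in $L^2$ by density of $C_c^\infty(\Omega)$. Fatou's lemma on each orthant gives $\|\nabla u\|_p\lesssim\|f\|_{p,1}$.

**The converse.** Suppose $\mathcal R:L^{p,1}\to L^p$ is bounded. By Marcinkiewicz interpolation, $(R_r)$ holds for all $2<r<p$. Choose $2<r<p<s$ with $1/r-1/s<1/n$. By Section 3, $(RH_r)$ holds.

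By scaling, let $\ell_Q=1$, and let $w\in\mathcal H(3Q)$ with $\langle w\rangle_{3Q}=1$. Using (F2) and covering $2Q$ by small cubes, we get
$$\|w\|_{L^\infty(2Q)}+\|\nabla w\|_{L^r(2Q)}\lesssim1.$$
Let $Z=\chi w$, where $\chi\in C_c^\infty(2Q)$ equals $1$ on $Q$. Apply Lemma 4 with the data (7), where $z=w$ and $E=0$. It bounds $L^{1/2}Z$ in $L^r$ and in $L^s$, hence in $L^{p,1}$. So $\|\nabla w\|_{L^p(Q)}\le\|\nabla Z\|_p\lesssim1$. ∎

## 5. A Hardy inequality on every open set

**Proposition 8.** *Let $a\ge3$, $u\in H^1_0(\Omega)$ and $g=|\nabla u|\in L^p$. Then*
$$\sum_{Q\ \mathrm{dyadic}}\gamma_p(Q)^{p'}\ell_Q^{n-p}\langle u\rangle_{aQ}^p\lesssim\|g\|_p^p.$$

*Proof.* Assume $u\neq0$. Write
$$c_Q=\gamma_p(Q)\ell_Q^{n-p},\qquad\omega_Q=\gamma_p(Q)^{p'}\ell_Q^{n-p},\qquad m_Q=\langle u\rangle_{aQ}.$$

*Step 1: strict subadditivity.* We claim that, for some $\kappa>0$,
$$c_Q+\kappa\,\omega_Q\le\Sigma:=\sum_{\hat P=Q}c_P.\tag{13}$$
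Let $\varphi\in W^{1,p}_0(2Q)$ be the maximum of nonnegative admissible functions for the children of $Q$. Let $\chi\in C_c^\infty(3Q)$ equal $1$ on $2Q$, with $\rho:=\int|\nabla\chi|^p=C\ell_Q^{n-p}$.

For $0\le t\le1$, the function $(1-t)\varphi+t\chi$ is admissible for $Q$, and the two gradients have disjoint supports. Thus $c_Q\le(1-t)\Sigma+t^p\rho$. In particular $c_Q\le\Sigma$ and $c_Q\le\rho$. Hence $\Sigma-c_Q\ge tc_Q-t^p\rho$. The choice $t=(c_Q/2\rho)^{1/(p-1)}$ proves (13).

*Step 2: modified averages.* Let $b_Q$ be the least integer power of $2$ that is at least $\sup_{R\supseteq Q}\langle g\rangle_{aR}$, the supremum being over dyadic $R$. Then $b_{\hat Q}\le b_Q\le2\inf_{aQ}M_1g$. By Poincaré's inequality, $|m_Q-m_{\hat Q}|\le K\ell_Qb_Q$ for a constant $K$. Put
$$U_Q=(m_Q-K\ell_Qb_Q)_+,\qquad d_Q=\begin{cases}2Kb_Q,&b_Q>b_{\hat Q},\\0,&b_Q=b_{\hat Q}.\end{cases}$$
If $b_Q=b_{\hat Q}$, then $U_{\hat Q}\le U_Q$, because $\ell_{\hat Q}=2\ell_Q$. Otherwise $U_{\hat Q}\le m_{\hat Q}\le U_Q+2K\ell_Qb_Q$. In both cases
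$$U_{\hat Q}\le U_Q+\ell_Qd_Q.\tag{14}$$
For fixed $k$, the cubes with $b_Q=2^k>b_{\hat Q}$ are disjoint and lie in $\{M_1g\ge2^{k-1}\}$. So $\sum_Qd_Q^p|Q|\lesssim\|g\|_p^p$.

*Step 3: summation.* Let
$$T_j=\sum_{\ell_Q=2^j}c_QU_Q^p,\qquad Y_j=\sum_{\ell_Q=2^j}\omega_QU_Q^p.$$
By (1), $Y_j\lesssim T_j\lesssim\|g\|_p^p$. By (13), (14) and Young's inequality,
$$\begin{aligned}T_{j+1}+\kappa Y_{j+1}&\le\sum_{\ell_Q=2^j}c_QU_{\hat Q}^p\\
&\le T_j+C\sum_{\ell_Q=2^j}\gamma_p(Q)\big((U_Q/\ell_Q)^{p-1}d_Q+d_Q^p\big)|Q|\\
&\le T_j+\tfrac\kappa2Y_j+C\sum_{\ell_Q=2^j}d_Q^p|Q|.\end{aligned}$$
Sum over $|j|\le N$ and let $N\to\infty$. This gives $\sum_Q\omega_QU_Q^p\lesssim\|g\|_p^p$. It handles the cubes with $m_Q>2K\ell_Qb_Q$, since for them $m_Q\le2U_Q$.

For each remaining cube, the pointwise Poincaré inequality gives
$$|u|\le m_Q+C\ell_QM_1g\le C'\ell_QM_1g\quad\text{a.e. on }aQ.$$
Also $\omega_Qm_Q^p\lesssim\ell_Q^{-p}\int_{aQ}|u|^p$. So these cubes contribute at most a constant times
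$$\int\sum_{j:\ |u(x)|\le C'2^jM_1g(x)}2^{-jp}|u(x)|^p\,dx\lesssim\int(M_1g)^p\lesssim\|g\|_p^p.\qquad∎$$

## 6. Sufficiency: (b) implies (a)

Let $u,f$ be as in (6) and put $g=|\nabla u|$. Under $(RH_p)$, Theorem B shows that $\|g\|_p<\infty$. This justifies the absorptions below.

With $P,Q$ dyadic, define
$$\mathcal N_Qw=\sup_{P\subseteq Q}\frac{\gamma_2(3P)^{1/2}}{\ell_P}\langle w\rangle_{3P}\,1_P,\qquad\mathcal Nw=\sup_Q\mathcal N_Qw.$$

**Lemma 9.** *Under $(RH_p)$, $\|g\|_p\lesssim\|f\|_p+\|\mathcal Nu\|_p$.*

*Proof.* Put $F=M_2f+\mathcal Nu$. For dyadic $Q$, let $c$ be the mean of $u$ on $3Q$. Write $u=w+y$, where $y=\pi_{3Q}u+ch_{3Q}$. Then $w\in\mathcal H(3Q)$, and
$$w=(u-c)-\pi_{3Q}u+c(1-h_{3Q}).$$
By $(RH_p)$, Poincaré's inequality, (3), (5) and Lemma 3,
$$\langle\nabla w\rangle_{p,Q}\lesssim\langle g\rangle_{2,3Q}+\inf_QF,\qquad\langle\nabla y\rangle_{2,Q}\lesssim\inf_QF.\tag{15}$$

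Let $K>1$ and $\varepsilon=K^{1-p/2}$. For $\lambda>0$, consider the maximal dyadic cubes $Q$ with $\langle g\rangle_{2,3Q}>\lambda$. They cover $\{g>\lambda\}$ up to a null set, lie in $\{M_2g>\lambda\}$, and satisfy $\langle g\rangle_{2,3Q}\le2^{n/2}\lambda$.

If such a cube has $\inf_QF\le\varepsilon\lambda$, then (15) gives
$$\int_Q\min(g,K\lambda)^p\le2^p\int_Q|\nabla w|^p+2^p(K\lambda)^{p-2}\int_Q|\nabla y|^2\le C\lambda^p|Q|,$$
with $C$ independent of $K$. The other cubes lie in $\{F>\varepsilon\lambda\}$. Hence
$$\int_{\{\lambda<g\le K\lambda\}}g^p\le C\lambda^p|\{M_2g>\lambda\}|+(K\lambda)^p|\{F>\varepsilon\lambda\}|.$$
Integrating against $d\lambda/\lambda$ gives
$$(\log K)\|g\|_p^p\le C'\|g\|_p^p+C_K\|F\|_p^p,$$
with $C'$ independent of $K$. Take $\log K=C'+1$. ∎

**Lemma 10.** *Under $(RH_p)$, every bounded $w\in\mathcal H(117Q)$ satisfies*
$$\|\mathcal N_Qw\|_p^p\lesssim\theta_p(3Q)\,\ell_Q^{n-p}\,\|w\|_{L^\infty(117Q)}^p.$$

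*Proof.* Assume $|w|\le1$. Let cubes $R_i\subset3Q$, of sides $\ell_i$, cover $3Q\setminus\Omega$ up to a polar set, with $\sum\ell_i^{n-p}<\infty$. Put
$$\sigma=\sup_i\big(\ell_i^{-1}+|\nabla w|\big)1_{13R_i}.$$
Since $39R_i\subset117Q$, $(RH_p)$ gives $\|\sigma\|_p^p\lesssim\sum\ell_i^{n-p}$. It therefore suffices to show $\mathcal N_Qw\lesssim M_2\sigma$. Let $P\subseteq Q$ be dyadic.

Suppose some $R_i$ with $\ell_i\ge\ell_P$ meets $3P$. Then $9P\subset13R_i$, and (1) gives
$$\ell_P^{-1}\gamma_2(3P)^{1/2}\langle w\rangle_{3P}\lesssim\langle\nabla w\rangle_{2,9P}\le\langle\sigma\rangle_{2,9P}.$$

Otherwise, every $R_i$ meeting $3P$ has $3R_i\subset7P$. For these $i$, take cutoffs $0\le\chi_i\le1$, supported in $3R_i$ and equal to $1$ on $2R_i$, with $|\nabla\chi_i|\lesssim\ell_i^{-1}$. Their supremum is admissible for $\gamma_2(3P)$ and has gradient $\lesssim\sigma$. So $\ell_P^{-1}\gamma_2(3P)^{1/2}\lesssim\langle\sigma\rangle_{2,9P}$, which suffices because $|w|\le1$. ∎

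**Lemma 11.** *There are functions $z_Q\in\mathcal H(120Q)$, for $Q$ dyadic, with $\|z_Q\|_{L^2(120Q)}\lesssim\|u\|_2$, such that $\beta_Q=\ell_Q^{-1}\langle u-z_Q\rangle_{2,120Q}$ satisfies*
$$\sum_Q\beta_Q^p|Q|\lesssim\|f\|_p^p.$$

*Proof.* Put $\ell=\ell_Q$, $y=\pi_{120Q}e^{-\ell^2L}u$ and $z_Q=e^{-\ell^2L}u-y$. Since $\mathfrak a(y,y)=\int y\,Le^{-\ell^2L}u$, Friedrichs' inequality gives
$$\|y\|_2\lesssim\|\ell^2Le^{-\ell^2L}u\|_{L^2(120Q)}.$$
This proves the $L^2$ bound on $z_Q$. It also gives
$$\beta_Q\lesssim\sum_{i=1}^2\langle\psi_i(\ell^2L)f\rangle_{p,120Q},\qquad\psi_1(s)=\frac{1-e^{-s}}{\sqrt s},\quad\psi_2(s)=\sqrt s\,e^{-s}.$$

By the spectral theorem, $f\mapsto(\psi_i(4^jL)f)_{j\in\mathbb Z}$ is bounded from $L^2$ to $\ell^2(L^2)$. It is bounded from $L^\infty$ to $\ell^\infty(L^\infty)$ by (F3) and the identities
$$\psi_2(s)=\pi^{-1/2}\int_0^\infty se^{-(1+t)s}\frac{dt}{\sqrt t},\qquad\psi_1(s)=\int_0^1\psi_2(ts)\frac{dt}{\sqrt t}.$$
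Interpolation gives $\sum_j\|\psi_i(4^jL)f\|_p^p\lesssim\|f\|_p^p$. The cubes $120Q$ of one generation have bounded overlap, so the lemma follows. ∎

**End of the proof of Theorem A.** Assume (b). By (F2),
$$\|z_Q\|_{L^\infty(117Q)}\lesssim\langle u\rangle_{120Q}+\ell_Q\beta_Q,\qquad\|z_Q-z_{\hat Q}\|_{L^\infty(117Q)}\lesssim\ell_Q(\beta_Q+\beta_{\hat Q}).\tag{16}$$
Also $\|z_Q\|_{L^\infty(3Q)}\lesssim|Q|^{-1/2}\|u\|_2$, which tends to $0$ as $\ell_Q\to\infty$. So, for every dyadic $P$, telescoping and convexity give
$$\langle z_P\rangle_{3P}^p=\sum_{Q\supseteq P}\big(\langle z_Q\rangle_{3P}^p-\langle z_{\hat Q}\rangle_{3P}^p\big)\le p\sum_{Q\supseteq P}\langle z_Q\rangle_{3P}^{p-1}\langle z_Q-z_{\hat Q}\rangle_{3P}.$$
Since $\langle u\rangle_{3P}\le\langle z_P\rangle_{3P}+C\ell_P\beta_P$, we obtain the pointwise bound
$$(\mathcal Nu)^p\lesssim\sum_Q\beta_Q^p1_Q+\sum_Q(\mathcal N_Qz_Q)^{p-1}\mathcal N_Q(z_Q-z_{\hat Q}).$$

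Integrate, and use Hölder's inequality, Lemma 10, (16) and Lemma 11:
$$\begin{aligned}\|\mathcal Nu\|_p^p&\lesssim\|f\|_p^p+\sum_Q\theta_p(3Q)\big(\ell_Q^{-1}\langle u\rangle_{120Q}+\beta_Q\big)^{p-1}(\beta_Q+\beta_{\hat Q})|Q|\\
&\lesssim\|f\|_p^p+\|f\|_p\Big(\sum_Q\theta_p(3Q)^{p'}\ell_Q^{n-p}\langle u\rangle_{120Q}^p\Big)^{1/p'}.\end{aligned}$$

By $(HC_p)$ and Lemma 1(i),
$$\theta_p(3Q)\lesssim\gamma_p(9Q)\lesssim\sum_{Q'}\gamma_p(Q'),$$
where $Q'$ runs over the $9^n$ dyadic cubes of side $\ell_Q$ in $9Q$. For these cubes $120Q\subset128Q'$. Proposition 8 with $a=128$ therefore bounds the last sum over $Q$ by $C\|g\|_p^p$. With Lemma 9,
$$\|g\|_p^p\lesssim\|f\|_p^p+\|f\|_p\|g\|_p^{p-1}.$$
As $\|g\|_p<\infty$, we conclude that $\|\nabla u\|_p\lesssim\|f\|_p$. ∎

## 7. Consequences and examples

### Proof of Corollary C

(i) If $Q\setminus\Omega$ is polar, then $\theta_p(Q)=0$. Otherwise, since $p>n$, any function admissible for $\gamma_p(3Q)$ is continuous and is at least $1$ somewhere. Morrey's inequality gives $\gamma_p(3Q)\gtrsim1$. So $(HC_p)$ always holds.

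(ii) If $Q\setminus\Omega$ is nonpolar, then $\theta_n(Q)=1$, so the first claim is $(HC_n)$. If $\Omega^c$ is compact, logarithmic cutoffs show that $\gamma_n(3Q)\to0$ as $Q$ expands about the origin.

(iii) Let $x\in Q\setminus\Omega$ and $r=\min(\ell_Q,\operatorname{diam}\Omega^c)$. We may assume $r>0$. Clearly $\ell_Q^{n-p}\theta_p(Q)\lesssim r^{n-p}$.

Let $P\subset3Q$ be the cube of side $r$ centred at $x$, and let $\chi\in C_c^\infty(3P)$ be a standard cutoff equal to $1$ on $P$. If $\varphi$ is admissible for $\gamma_p(3Q)$, then $\chi\varphi$ is admissible for $\gamma_p(P)$. The inequalities of Hölder and Sobolev give
$$r^{n-p}\lesssim\|\nabla(\chi\varphi)\|_p^p\lesssim\|\nabla\varphi\|_p^p+\|\varphi\|_{np/(n-p)}^p\lesssim\|\nabla\varphi\|_p^p.$$
This proves $(HC_p)$. ∎

For an exterior Lipschitz domain, the cubes in (iii) satisfy $|Q\setminus\Omega|\gtrsim|Q|$. Friedrichs' inequality then gives $\gamma_p(Q)\gtrsim1$, so (iii) applies.

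### Proof of Theorem D

Let $A$ be the identity. We take $\Omega^c$ to be a union of closed balls $B_i$ of radii $r_i$, together with the origin when $p<n$. The balls $4B_i$ will be disjoint, will avoid the origin, and will accumulate only there. Such an $\Omega$ is connected. We arrange that $(HC_p)$ fails and that $V=\sum_ir_i^{-1}1_{3B_i}$ satisfies
$$\int_RV^p\lesssim\ell_R^{n-p}\quad\text{for all cubes }R.\tag{17}$$

**Construction.** For $p=n$, take a single ball. Then (17) is clear, and $(HC_n)$ fails as in Corollary C(ii).

For $p<n$, put $d=n-p$ and $t=2^{-n/d}<1/2$. Generation $N$ of the corner Cantor construction of ratio $t$ in $[0,1]^n$ has $2^{nN}=t^{-Nd}$ cubes of side $t^N$. Let $K_N$ be the union of the closed balls of radius $t^N/10$ concentric with these cubes. Let $V_N$ be the associated function $V$.

A cube $R$ with $\ell_R\ge t^N$ meets $\lesssim(\ell_R/t^N)^d$ cubes of generation $N$. For smaller $R$, use $V_N\lesssim t^{-N}$. Uniformly in $N$, this gives
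$$\int_RV_N^p\lesssim\min(\ell_R^d,1),\qquad\int_{K_N}V_N^p\gtrsim1.$$
Polar sets have measure zero. So any cubes $R_i$ covering $K_N$ up to a polar set satisfy $\sum\ell_{R_i}^d\gtrsim1$.

For $0\le k<N$, let $\varphi_k$ equal $1$ where $\operatorname{dist}(\cdot,K_N)\le t^{k+1}$, equal $0$ where this distance is at least $t^k$, and be affine in the distance in between. The $t^k$-neighbourhood of $K_N$ has measure $\lesssim t^{k(n-d)}=t^{kp}$. Thus $\int|\nabla\varphi_k|^p\lesssim1$. The gradients have disjoint supports, so $N^{-1}\sum_k\varphi_k$ has $p$-energy $\lesssim N^{1-p}$.

With $e=(100,0,\dots,0)$, set
$$\Omega^c=\{0\}\cup\bigcup_{N\ge1}2^{-N}(e+K_N),\qquad Q_N=2^{-N}\big(e+[0,1)^n\big).$$
The cubes $9Q_N$ are disjoint. By the above, $\theta_p(Q_N)\gtrsim1$ and $\gamma_p(3Q_N)\lesssim N^{1-p}$. So $(HC_p)$ fails, and $(R_p)$ fails by Theorem A.

A cube $R$ meets at most one $Q_N$ with $2^{-N}>\ell_R$, and this one contributes $\lesssim\ell_R^d$ to $\int_RV^p$. The others contribute $\lesssim\sum_{2^{-N}\le\ell_R}2^{-Nd}\lesssim\ell_R^d$. This proves (17).

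**Verification of $(RH_p)$.** Let $w\in\mathcal H(3Q)$ with $\langle w\rangle_{3Q}=1$. By (F2), $|w|\lesssim1$ on $2Q$. Put $W=(V+\ell_Q^{-1})1_{2Q}$. By (17),
$$\|W\|_p^p\lesssim\ell_Q^{n-p},\qquad\langle W\rangle_{2,R}\lesssim\ell_R^{-1}\quad\text{for all cubes }R.\tag{18}$$
On $Q\cap3B_i$, the interior and boundary gradient estimates for harmonic functions, at scale $\min(r_i,\ell_Q)$, give $|\nabla w|\lesssim W$.

For the rest of $Q$, take standard cutoffs $\zeta\in C_c^\infty(2Q)$ equal to $1$ on $Q$, and $\chi_i\in C_c^\infty(3B_i)$ equal to $1$ on $2B_i$. Put $\eta=\zeta(1-\sum_i\chi_i)$. Then $|\nabla\eta|\lesssim W$ and $|\Delta\eta|\lesssim W^2$. Away from the origin,
$$\Delta(\eta w)=2\operatorname{div}(w\nabla\eta)-w\Delta\eta.$$
This identity extends across the origin, because a point is polar, $\eta w\in H^1$, $w\nabla\eta\in L^2$ and $w\Delta\eta\in L^1$. The Calderón–Zygmund theorem gives
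$$\|\nabla(\eta w)\|_p\lesssim\|W\|_p+\|I(W^2)\|_p.$$

Following Hedberg's argument, split the potential at distance $\rho$. By (18), $I(W^2)\lesssim\rho(M_2W)^2+\rho^{-1}$ for all $\rho>0$. Hence $I(W^2)\lesssim M_2W$. Since $\eta=1$ on $Q\setminus\bigcup_i3B_i$, we obtain
$$\int_Q|\nabla w|^p\lesssim\|W\|_p^p\lesssim\ell_Q^{n-p}.$$
This is $(RH_p)$. ∎

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[CF] Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan, Y. Zhang, *Sharp fractional capacitary-distance Hardy inequalities*, arXiv:2611.22706.

[CJKS] T. Coulhon, R. Jiang, P. Koskela, A. Sikora, *Gradient estimates for heat kernels and harmonic functions*, J. Funct. Anal. 278 (2020).

[D] J. R. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985).

[Ha] T. Hara, *Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$*, arXiv:2611.20397.

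[HS] A. Hassell, A. Sikora, *Riesz transforms in one dimension*, Indiana Univ. Math. J. 58 (2009).

[H1] D. He, *Endpoint estimates for Riesz transform and Hardy–Hilbert type inequalities*, arXiv:2302.13739.

[H2] D. He, *Stability of the Riesz-type inequalities under gluing*, arXiv:2609.21399.

[J] R. Jiang, *Riesz transform via heat kernel and harmonic functions on non-compact manifolds*, Adv. Math. 377 (2021).

[JL] R. Jiang, F. Lin, *Riesz transform on exterior Lipschitz domains and applications*, arXiv:2203.00835.

[JY] R. Jiang, S. Yang, *Some remarks on Riesz transform on exterior Lipschitz domains*, arXiv:2405.00713.

[KVZ] R. Killip, M. Visan, X. Zhang, *Riesz transforms outside a convex obstacle*, Int. Math. Res. Not. (2016).

[KK] M. Korobkov, J. Kristensen, *The trace theorem, the Luzin N- and Morse–Sard properties for the sharp case of Sobolev–Lorentz mappings*, J. Geom. Anal. 28 (2018).

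[Le] A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016).

[O] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.

[Sh] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).

[Si] A. Sikora, *Riesz transform, Gaussian bounds and the method of wave equation*, Math. Z. 247 (2004).
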